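\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{^{\vee\vee}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
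\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sdim}{sdim}

\title{The dimension of the obstructed locus in moduli of sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this paper we count the stable sheaves of large second Chern class on a complex surface that carry a traceless twisted endomorphism. As a consequence, we find the dimension of the singular locus of the moduli space.

Let $X$ be a smooth projective surface over $\CC$ with canonical bundle $\omega$. Fix an ample divisor $H$, line bundles $I$ and $L$, and an integer $r\ge2$. Let $\MM^d$ be the moduli scheme of Gieseker semistable sheaves of rank $r$, determinant $I$ and second Chern class $d$. Its expected dimension is
\[
\eta(d)=2rd-(r-1)I^2-(r^2-1)\chi(\OO_X).
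\]
We study the locus
\[
W^d(L)=\{[E]\in\MM^d\mid \Hom(E,E\otimes L)^0\neq0\},
\]
where the superscript denotes the traceless part. For $L=\omega$ this is the locus where the obstruction space is non-zero.

In rank two, Donaldson \cite{Do}, Friedman \cite{Fr} and Zuo \cite{Zu} bounded its dimension by $3d+O(\sqrt d)$. In arbitrary rank, Gieseker and Li \cite[Theorem 0.1]{GL} proved that $\eta(d)-\dim W^d(L)$ tends to infinity, and deduced that $\MM^d$ is normal and of the expected dimension for large $d$. O'Grady \cite[Theorem B]{OG1} (see also \cite{OG2}) obtained, for $r\geq 3$ and with explicit constants,
\[
\dim W^d(L)\le\Bigl(2r-\frac{4(r-1)}{16r^3-39r^2+36r-12}\Bigr)d+O(\sqrt d).
\]
Langer developed O'Grady's method further, in any characteristic \cite{La1}, and treated generic smoothness along Donaldson's lines in \cite{La2}. To our knowledge, the true rate of growth has not been determined for $r\ge3$. It is not the analogue $2r-1$ of Donaldson's coefficient, but
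\[
\lambda_r=\max(r+1,\,2r-2).
\]

\begin{theorem}\label{t:upper}
There is a constant $C$, depending on $(X,H,r,I,L)$, such that
\[
\dim W^d(L)\le\lambda_r d+C\qquad\text{for all }d.
\]
\end{theorem}

This bound is optimal, and for large $d$ it can be replaced by an equality. Put $\mu_0=I\cdot H/r$. Let $\cP\subseteq\Pic X\times\Pic X$ be the closed set of pairs $(A,B)$ such that
\[
A\cdot H<\mu_0\le B\cdot H,\qquad H^0(L\otimes A\otimes B^{-1})\ne0,\qquad\text{and}\quad A\otimes B\cong I\ \text{ if } r=2 .
\]
\emph{For $r\ge3$, the set $\cP$ is non-empty exactly when $L\cdot H>0$}: one can then take $(A,B)=(L^k,L^{k+1})$ for a suitable $k$. We always write $M=B\otimes A^{-1}$. Stratify $\cP$ by the value of $h^0(M)$, and let $\nu(A,B)$ be the dimension at $(A,B)$ of the stratum through that point.

\begin{theorem}\label{t:exact}
If $\cP\ne\emptyset$, there are integers $c$ and $N$ such that
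\[
\dim W^d(L)=\lambda_r d+c\qquad\text{for all }d\ge N.
\]
For these $d$, with $E$ any sheaf having the Chern classes of $\MM^d$,
\begin{align}
\dim W^d(L)&=\eta(d)-2+\max_{\cP}\bigl\{\chi(A,E)+\chi(E,B)+h^1(M)-h^2(M)+\nu(A,B)\bigr\}
\label{e:main}\\
\intertext{when $r\ge4$, and}
\dim W^d(L)&=\eta(d)-1+\max_{\cP}\bigl\{\chi(A,E)+\dim_{(A,B)}\cP\bigr\}\label{e:two}
\end{align}
when $r=2$. When $r=3$, the constant $c$ is given by \eqref{e:three} below.
If $\cP=\emptyset$, then $\dim W^d(L)-\lambda_rd$ tends to $-\infty$.
\end{theorem}

Taking $L=\omega$, we get the following.

\begin{theorem}\label{t:sing}
Suppose that $r\ge3$ and $\omega\cdot H>0$, or that $r=2$ and $\cP\neq\emptyset$ for $L=\omega$. Then for all large $d$ the scheme $\MM^d$ is singular at some stable points, and $\dim\Sing\MM^d=\dim W^d(\omega)$. Thus the codimension of the singular locus is $2d$ plus a constant if $r\ge3$, and $d$ plus a constant if $r=2$.
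\end{theorem}

For example, let $X\subset\PP^3$ be a quintic with $\Pic X=\mathbb ZH$, and let $I=\OO(aH)$ with $0<a\le r$. Then $\cP=\{(\OO,\OO(H))\}$. For $r\ge4$ and large $d$ the singular locus has codimension
\[
3-2\chi(E)=2d-10r-5a(a-1)+3 .
\]
For $r=2$ and $a=1$, formula \eqref{e:two} gives the dimension $3d-11$ that appears in the work of Nijsse \cite{Ni} and Mestrano--Simpson \cite{MS}.

Here is the idea of the proof. A twisted endomorphism $\phi\colon E\to E\otimes L$ is \emph{scalar} if it is multiplication by a section of $L$. So $\Hom(E,E\otimes L)^0\ne0$ means that some $\phi$ is not scalar. We call $\phi$ \emph{elementary} if, after subtracting a scalar, it has rank one and, in case $r=2$, is nilpotent. On a vector bundle, an endomorphism of rank one is built from a map $A\to E$ and a map $E\to B$. For $r\ge3$ each of these costs about $d$ conditions, which explains the codimension $2d$. The main work is to show that all other endomorphisms cost more.

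\begin{theorem}\label{t:gap}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. The points of $\MM^d$ represented by a sheaf with a twisted endomorphism $E\to E\otimes L$ that is neither scalar nor elementary form a set of dimension at most $(\lambda_r-1+\eps)d+C_\eps$.
\end{theorem}

As in Donaldson's argument, we use a spectral cover for semisimple endomorphisms and filtrations for nilpotent ones. As in \cite{GL} and \cite{OG1}, we pass to double duals to reduce to vector bundles. The difficulty is that the spectral cover may be singular along a curve, and that $E$ may be very unstable on the image of this curve. We deal with this in \S1. In \S2 we prove Theorems \ref{t:gap} and \ref{t:upper}, and in \S3 we prove Theorems \ref{t:exact} and \ref{t:sing}.

Unlike O'Grady, we do not compute $C$ or $N$. For $r=3$ our expression for $c$ involves dimensions of families of rank two bundles, so it is less explicit than \eqref{e:main}. We do not determine the rate of growth when $\cP$ is empty.

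\subsection*{Conventions and preliminaries}

Degrees and slopes on $X$ are taken with respect to $H$. We put $q=h^1(\OO_X)$ and $p_g=h^2(\OO_X)$. The symbol $O(1)$ denotes a quantity bounded independently of $d$ and of the sheaves being counted. It may depend on all the fixed data, including $\eps\in(0,1)$.

We count moduli in stacks. If $\mathcal S$ is a set of sheaves, or of diagrams of sheaves, then $\sdim\mathcal S$ is the least $m$ such that $\mathcal S$ is covered by countably many locally closed substacks of dimension at most $m$ of the relevant moduli stack. We may therefore fix discrete invariants when bounding $\sdim$. A constructible set of stable sheaves has dimension $\sdim+1$ in $\MM^d$.

Put $\delta(F)=c_2(F)-\frac12c_1(F)^2$, which is additive in exact sequences. For sheaves $F_i$ of rank $r_i$ and first Chern class $\gamma_i$, Riemann--Roch reads
\begin{equation}\label{e:rr}
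-\chi(F_1,F_2)=r_1\delta(F_2)+r_2\delta(F_1)+\gamma_1\gamma_2+\tfrac12\,\omega\cdot(r_1\gamma_2-r_2\gamma_1)-r_1r_2\chi(\OO_X).
\end{equation}

A collection of torsion free sheaves is \emph{tame} if the ranks and all Harder--Narasimhan slopes of its members are $O(1)$. We write $\cT^{r,d}$ for the set of torsion free sheaves of rank $r$ with $c_2=d$ whose Harder--Narasimhan slopes lie in a fixed bounded interval and whose first Chern classes lie in a fixed finite set. The interval and the finite set are arbitrary, but independent of $d$. We use the following standard facts throughout.

\begin{enumerate}
\item[(P1)] For tame $F$ and $G$, both $\hom(F,G)$ and $\ext^2(F,G)=\hom(G,F\otimes\omega)$ are $O(1)$. This follows from the tensor product theorem and the Le Potier--Simpson estimate \cite[3.1.4, 3.3.1]{HL}. Hence $\ext^1(F,G)=-\chi(F,G)+O(1)$ and $\chi(F,G)\le O(1)$. Adding $\chi(\OO,F)$ and $\chi(F,\OO)$ gives $\delta(F)\ge-O(1)$. Automorphisms of tame sheaves, and choices of maps between them, affect our counts only by $O(1)$.

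\item[(P2)] Subsheaves of tame sheaves with degree bounded below are tame, and so are the quotients by their saturations. In particular tameness passes to kernels, images, sums and intersections. It also passes to extensions and duals.

\item[(P3)] Effective divisors of bounded degree form a bounded family. Let $\Lambda$ be a linear form and let $\gamma$ run over divisor classes of bounded degree. By the Hodge index theorem, $\eps\gamma^2+\Lambda(\gamma)$ is bounded above, and it exceeds a given number for only finitely many $\gamma$.

\item[(P4)] The extensions of a given $Q$ by a given $K$ form a stack of dimension $-\chi(Q,K)+\ext^2(Q,K)$. The stack of sheaves has dimension at most $\ext^1(F,F)$ at $F$. If $F$ is torsion free, the substack where the determinant is isomorphic to $\det F$ has dimension at least $-\chi(F,F)+p_g-q$ at $F$, because the obstructions are traceless \cite{Ar}.

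\item[(P5)] The quotients of length $n$ of a rank $r$ vector bundle that are supported at a given point form an irreducible variety of dimension $rn-1$ \cite{EL,Ba}. In particular, subschemes of length $n$ supported on a given proper closed subset of $X$ depend on at most $n$ parameters.
\end{enumerate}

\section{Semisimple endomorphisms}

The rank, eigenvalues and Jordan type of a twisted endomorphism always refer to the geometric generic point of $X$. The goal of this section is the following estimate.

\begin{theorem}\label{t:ss}
Let $e<r$. The sheaves $E\in\cT^{r,d}$ that have a semisimple $\phi\colon E\to E\otimes L$, all of whose eigenvalues have multiplicity at most $e$, form a set with
\[
\sdim\le\bigl(\max(r,2e)+\eps\bigr)d+O(1).
\]
\end{theorem}

We shall write $E$ as a modification, along a curve, of a sheaf $G$ on the normalized spectral cover. Each unit of second Chern class carried by $G$ contributes at most $2e$ moduli, and each unit created by the modification contributes $r$. The second count is valid only when $G$ is not too unstable on the curve, and Lemma \ref{l:langton} provides such a $G$. We begin with modifications at points and along curves.

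\begin{lemma}\label{l:points}
Let $V$ be a vector bundle of rank $r$. Its subsheaves of colength $\ell$ depend on at most $(r+1)\ell$ parameters. Those preserved by a given non-scalar $\phi\colon V\to V\otimes L$ depend on at most $r\ell$ parameters.
\end{lemma}

\begin{proof}
By (P5), a point $x$ at which the quotient has length $n>0$ contributes at most $2+(rn-1)\le(r+1)n$ parameters. Now require invariance under $\phi$. The points where $\phi(x)$ is scalar lie in a proper closed subset, so such a point contributes at most $1+(rn-1)$. If $\phi(x)$ is not scalar, choose a local surjection $V\to\OO_X$ whose kernel at $x$ is not preserved by $\phi(x)$. Composing with a quotient of $\OO_{X,x}$ of length $n$ gives a quotient of $V$ that is not invariant. By the irreducibility in (P5), such a point contributes at most $2+(rn-2)$.
\end{proof}

Every $\phi$ on $E$ extends to $E\dd$, and $c_2(E\dd)=c_2(E)-\ell$, where $\ell$ is the length of $E\dd/E$. So a bound $ad+O(1)$ with $a\ge r$, for sheaves with a non-scalar endomorphism of a given Jordan type, need only be proved for vector bundles.

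The next lemma is a crude form of results in \cite{CL} and \cite{Yu}. The proof rests on Laumon's count of the nilpotent cone \cite{Lm}.

\begin{lemma}\label{l:curves}
The pure one-dimensional sheaves $R$ on $X$ with $c_1(R)\cdot H=O(1)$, and with arbitrary Euler characteristic, form a set with $\sdim\le O(1)$.
\end{lemma}

\begin{proof}
By (P3) we may fix the Fitting divisor $D$ of $R$, so that $R$ is an $\OO_D$-module. Embed $X$ by a fixed multiple of $H$, and choose a point $x_i$ on each component of $D$. A general linear space of codimension three misses $X$, the tangent planes at the $x_i$, and the cones over $D$ with vertices $x_i$. Projection from it is a finite map $f\colon X\to\PP^2$, and $f|_D$ is a closed immersion over a neighbourhood of the points $f(x_i)$. Therefore $f_*$ is fully faithful on pure $\OO_D$-modules. We are reduced to pure sheaves of bounded degree $n$ on $\PP^2$.

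The sheaves whose support misses a given point form an open substack. Projection from that point identifies it with the stack of pairs $(U,\theta)$, where $U$ is a rank $n$ bundle on $\PP^1$ and $\theta\colon U\to U(1)$. Each irreducible component is closed and invariant under scaling $\theta$, so it contains a point with $\theta=0$. The characteristic polynomial varies in an affine space of dimension $n(n+3)/2$. It is thus enough to bound the dimension of the nilpotent locus.

For nilpotent $\theta$, let $\mathfrak p\subseteq\mathcal End\,U$ be the stabilizer of the flag $(\ker\theta^i)$, and let $\mathfrak n$ be its nilradical. Deformations of $U$, the flag and $\theta\in H^0(\mathfrak n(1))$ are governed by the complex $\operatorname{ad}\theta\colon\mathfrak p\to\mathfrak n(1)$. Generically the centralizer of $\theta$ lies in $\mathfrak p$ and has dimension $\rk(\mathfrak p/\mathfrak n)$. So this map is generically onto, and the complex has no $\mathbb H^2$. Since $\deg\mathfrak p=\deg\mathfrak n$, the dimension is at most $\chi(\mathfrak n(1))-\chi(\mathfrak p)=2\rk\mathfrak n-\rk\mathfrak p\le n^2$.
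\end{proof}

Now let $(E,\phi)$ be as in Theorem \ref{t:ss}, with $E$ locally free. The minimal polynomial $P$ of $\phi$ is a monic factor of the characteristic polynomial, so its coefficients are sections of powers of $L$. It defines a reduced surface $\Spec\cA_0$ in the total space of $L$, and $E$ is an $\cA_0$-module. Let $\cA$ be the normalization of $\cA_0$, and let $D\subset X$ be the divisor of the discriminant of $P$. Then $\cA$ is locally free over $\OO_X$ of rank at most $r$, and $\cA\subseteq\cA_0(D)$.

The possible $P$ form a scheme of finite type, so we may fix $P$ at the cost of $O(1)$ parameters. By noetherian induction, this scheme is covered by the images of finitely many varieties over which $D$, the normalizations of its components, $\Spec\cA$ and resolutions of its components all form flat projective families. Hence the constants below can be chosen independently of $P$.

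\begin{lemma}\label{l:normal}
Consider tame vector bundles $G$ on $X$ with $-\chi(G)=x$ that are $\cA$-modules of rank at most $e$ on each component of $\Spec\cA$. They form a set with $\sdim\le2ex+O(1)$.
\end{lemma}

\begin{proof}
The sheaf $G$ is the direct sum of its parts on the components. Each part is tame, so it has $-\chi\ge-O(1)$. We may therefore assume that $S=\Spec\cA$ is irreducible. Then $G$ is a reflexive sheaf of some rank $e'\le e$ on $S$. Let $\rho\colon Y\to S$ be a resolution, let $\pi\colon Y\to X$ be the induced map, and put $F=(\rho^*G)\dd$. Since $G$ is reflexive, $\rho_*F=G$.

Near a singular point of $S$, any $e'$ general sections of $G$ give a map $\OO_Y^{e'}\to F$ that is an isomorphism at the generic points of the exceptional curves. The support of its cokernel is finite over $S$, so $R^1\rho_*\OO_Y^{e'}\to R^1\rho_*F$ is onto. Thus $-\chi(F)=x+O(1)$.

Choose $k\geq0$ such that $\omega_Y$ embeds in $\pi^*\OO(kH)$. Then $\Hom(F,F)$ and $\Hom(F,F\otimes\omega_Y)$ embed in $\Hom_X(G,G)$ and $\Hom_X(G,G(kH))$, so they have bounded dimension. With $\gamma=c_1(F)$, Riemann--Roch on $Y$ gives
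\begin{equation}\label{e:self}
\ext^1(F,F)=-2e'\chi(F)+\gamma^2-e'\gamma\cdot\omega_Y+O(1).
\end{equation}
The number $\gamma\cdot\pi^*H=\deg G-e'\deg\cA$ is bounded, and $(\pi^*H)^2>0$. So $\gamma^2-e'\gamma\cdot\omega_Y\le O(1)$ by the Hodge index theorem on $Y$. The lemma follows.
\end{proof}

The algebra $\cA$ acts on $E\otimes\CC(X)$. Let $\cL_n$ be the set of vector bundles $G$ that are preserved by $\cA$ and satisfy
\[
E(-nD)\subseteq G\subseteq E(nD).
\]
For bounded $n$ these bundles are tame, and their first Chern classes lie in a finite set. The next lemma uses Langton's elementary modifications \cite{Lt}, but stops after a bounded number of steps.

\begin{lemma}\label{l:langton}
There is an $n_0$, depending on $\eps$ but not on $d$ or $E$, such that for some $n\le n_0$ and some $G\in\cL_n$,
\[
h^1\bigl(\mathcal End(G)|_{2nD}\bigr)\le\tfrac12\eps d+O(1).
\]
\end{lemma}

\begin{proof}
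The bundle $(\cA\cdot E)\dd$ lies in $\cL_1$. By (P1) we can define $m_n=\max\{\chi(G)\mid G\in\cL_n\}$. The kernel of $\cA\otimes E\to\cA\cdot E$ is tame, so
\[
m_1\ge\chi(\cA\cdot E)\ge\chi(\cA\otimes E)-O(1)\ge-rd-O(1).
\]
Fix $n_0$, to be specified at the end, and put $\sigma=\sum_{n\le n_0}1/n$. Since $m_{n_0+1}\le O(1)$, some $n\le n_0$ satisfies
\begin{equation}\label{e:pigeon}
n(m_{n+1}-m_n)\le rd/\sigma+O(1).
\end{equation}
Choose $G\in\cL_n$ with $\chi(G)=m_n$.

Let $g\colon\Gamma\to X$ be the normalization of a reduced component of $D$. Let $\mu^+$ and $\mu^-$ be the largest and smallest Harder--Narasimhan slopes of $g^*G$. As $\deg g^*G=O(1)$, we have $\mu^+\ge-O(1)$ and $\mu^+-\mu^-\le r\mu^++O(1)$. Let $U\subseteq g^*G$ be the maximal destabilizing subbundle, and let $U'$ be the saturation of $g^*\cA\cdot U$. A fixed twist of $\cA$ is globally generated, so $\mu(U')\ge\mu^+-O(1)$. Hence $\chi(g^*G/U')\le-\mu^++O(1)$.

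The map $G\to g_*(g^*G/U')$ is $\cA$-linear. Its target is pure or zero, and its cokernel has finite length. So its kernel lies in $\cL_{n+1}$ and has Euler characteristic at least $m_n+\mu^+-O(1)$. It follows that
\[
\mu^+-\mu^-\le r(m_{n+1}-m_n)+O(1).
\]

The sheaf $\OO_{2nD}$ has a filtration with at most $2n(D\cdot H)$ factors, each a line bundle of bounded degree on a reduced component of $D$. Apply Serre duality on that component and pull back sections to $\Gamma$. We see that each factor contributes at most $r^2(\mu^+-\mu^-)+O(1)$ to $h^1(\mathcal End(G)|_{2nD})$. By \eqref{e:pigeon}, the total is at most $2r^4(D\cdot H)d/\sigma+O(1)$. It remains to take $n_0$ so large that $\sigma\ge4r^4(D\cdot H)/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
By Lemma \ref{l:points} we may assume that $E$ is locally free. Take $n$ and $G$ from Lemma \ref{l:langton}, and put $h=h^1(\mathcal End(G)|_{2nD})$ and $x=-\chi(G)$. The sheaf $R=G(nD)/E$ is pure or zero. Its first Chern class lies in a finite set, and $\chi(R)=d-x+O(1)$. Since $R$ is a quotient of $G(nD)|_{2nD}$, we have $\ext^1(G(nD),R)\le h$. Therefore
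\begin{equation}\label{e:homR}
0\le\hom(G(nD),R)\le r(d-x)+h+O(1).
\end{equation}
Now $E$ is determined by $G$, $R$ and a map $G(nD)\to R$. By Lemmas \ref{l:normal} and \ref{l:curves}, the sheaves $E$ with given $n$, $x$ and $h$ have
\[
\sdim\le2ex+r(d-x)+h+O(1).
\]
If $2e\le r$, this is at most $rd+h+O(1)$, because $x\ge-O(1)$. If $2e>r$, it equals $2ed+(2e-r)(x-d)+h+O(1)$. This is at most $2ed+2h+O(1)$ by \eqref{e:homR}, since $2e-r<r$.
\end{proof}

\section{Reduction to endomorphisms of rank one}

We prove Theorems \ref{t:gap} and \ref{t:upper} in the following stronger form, which does not require semistability.

\begin{theorem}\label{t:tame}
Consider the sheaves $E\in\cT^{r,d}$ that have a non-scalar $\phi\colon E\to E\otimes L$.
\begin{enumerate}
\item Those for which some such $\phi$ is not elementary have $\sdim\le(\lambda_r-1+\eps)d+O(1)$.
\item All of them together have $\sdim\le\lambda_rd+O(1)$.
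\end{enumerate}
\end{theorem}

Theorem \ref{t:ss} settles part (1) unless $\phi$ has an eigenvalue of multiplicity at least $r-1$. In that case $\phi$ defines a filtration of $E$, and counting filtrations is enough except in ranks three and four. The count below extends the one for two-step filtrations in \cite[Theorem 3.4]{GL}.

\begin{lemma}\label{l:flag}
Consider the sheaves in $\cT^{r,d}$ that have a filtration with tame factors $F_1,\dots,F_k$ of given ranks $r_i$, first Chern classes $\gamma_i$ and invariants $\delta(F_i)$. They have
\begin{equation}\label{e:flag}
\sdim\le-\sum_{i\le j}\chi(F_j,F_i)+O(1)
=\sum_i\Bigl((r+r_i)\delta(F_i)+\tfrac12\gamma_i^2+\Lambda_i(\gamma_i)\Bigr)+O(1),
\end{equation}
where the linear forms $\Lambda_i$ depend only on the ranks. In particular, the sheaves that have a filtration with tame factors of rank at most $m$ have $\sdim\le(r+m)d+O(1)$.
\end{lemma}

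\begin{proof}
Choose the factors and then the successive extensions. The inequality follows from (P1) and (P4). The equality follows from \eqref{e:rr}, since $(\sum\gamma_i)^2=O(1)$. For the last statement use (P3), together with $\delta(F_i)\ge-O(1)$ and $\sum\delta(F_i)=d+O(1)$.
\end{proof}

\begin{lemma}\label{l:fact}
Fix a map of coherent sheaves $u\colon A\to\cB$. Consider the stack of factorizations $A\xrightarrow{s}E\xrightarrow{t}\cB$ of $u$ with $s$ injective and $t$ surjective. Put $Q=\coker s$ and $K=\ker t$. Then the tangent space at $(E,s,t)$ is $\Ext^1(Q,K)$, and the space of infinitesimal automorphisms is $\Hom(Q,K)$.
\end{lemma}

\begin{proof}
A first order deformation consists of an extension $0\to E\to\tilde E\to E\to0$, a lift $\tilde s\colon A\to\tilde E$ of $s$, and an extension $\tilde t\colon\tilde E\to\cB$ of $t$, such that $\tilde t\tilde s=0$. Then $\ker\tilde t/\im\tilde s$ is an extension of $Q$ by $K$. Pulling back along $E\to Q$ and pushing out along $K\to E$ gives the inverse equivalence of groupoids.
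\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tame}(1)]
Since $\lambda_r-1\ge r$, we may assume by Lemma \ref{l:points} that $E$ is locally free.

Suppose first that $r=2$, in which case $\phi$ has distinct eigenvalues, or that all eigenvalues have multiplicity at most $r-2$. Let $P$ be the product of the distinct irreducible factors of the characteristic polynomial, and let $\Delta$ be its discriminant. Newton's iteration expresses the semisimple part $\phi_s$ as a universal polynomial in $\phi$, the coefficients of $P$, and $\Delta^{-1}$. So for some $k$ depending only on $r$, the map $\Delta^k\phi_s$ is a regular endomorphism twisted by a bounded power of $L$. Theorem \ref{t:ss} applies to it, and $\max(r,2e)\le\lambda_r-1$ for $e=\max(1,r-2)$.

In the remaining case $r\ge3$, and one eigenvalue has multiplicity at least $r-1$. This eigenvalue is defined over $\CC(X)$ and integral over $\OO_X$, so it is a section of $L$. After subtracting it we may assume that it is zero. Then $\rk\phi\ge2$, so the nilpotent part of $\phi$ is non-zero. We regard images as subsheaves of $E$ by untwisting and saturating them. All filtrations below have tame factors by (P2).

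\smallskip
\emph{The case $r\ge4$.} By Lemma \ref{l:flag}, it suffices to find a filtration with factors of rank at most $r-3$. Suppose that $\phi^2\ne0$, and consider
\[
0\subset\im\phi\cap\ker\phi\subseteq\ker\phi\subset\ker\phi^2\subset E .
\]
The factors have ranks $a,b,a,a'$ with $a,a'\ge1$ and $b\ge0$. All are at most $r-3$ unless $a=1$ and $b=0$. In that event the kernels of the powers of $\phi$ form a complete flag. Suppose next that $\phi^2=0$. The factors of $\im\phi\subseteq\ker\phi\subset E$ have ranks $a,r-2a,a$ with $a\ge2$. All are at most $r-3$ unless $r=4$ and $a=2$.

In this last case put $K=\ker\phi$ and $Q=E/K$. Then $\phi$ gives inclusions $Q\subseteq Q\dd\subseteq K\otimes L$. The sheaf $R=(K\otimes L)/Q\dd$ is pure or zero, and $c_1(R)=2c_1(K)+2c_1(L)-c_1(E)$ is effective of bounded degree. Hence $c_1(K)$ and $c_1(Q)$ lie in finite sets. Let $\ell$ be the length of $Q\dd/Q$. Then $\delta(K)+\delta(Q\dd)=d-\ell+O(1)$, so $\ell\le d+O(1)$. Apply Lemma \ref{l:curves} to $R$, and Lemma \ref{l:fact} to the map $0\to R$. The pairs $(K,Q\dd)$ then have
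\[
\sdim\le-\chi(K\otimes L,Q\dd)+O(1)=2(d-\ell)+O(1).
\]
Choosing $Q$ adds at most $3\ell$, and choosing the extension $E$ adds $2d+O(1)$. The total is at most $5d+O(1)$, as required.

\smallskip
\emph{The case $r=3$.} Here $\phi$ has rank two, and $A=\ker\phi$ is contained in the saturated image $K$. Write $K/A=J\otimes\II_Z$ and $E/K=B\otimes\II_{Z'}$, where $J$ and $B$ are line bundles and $Z$ and $Z'$ have lengths $z$ and $z'$. We claim that there is an effective divisor $D$ of bounded degree outside which $\supp Z\subseteq\supp Z'$ and $\phi|_K$ vanishes only at points of $Z$.

If $\tr\phi\ne0$, take $D$ to be its divisor. Outside $D$, the map $\phi|_K/\tr\phi$ is a projector with kernel $A$, which proves the claim. If $\tr\phi=0$, then $\phi$ induces non-zero maps $B\otimes\II_{Z'}\to J\otimes\II_Z\otimes L$ and $J\otimes\II_Z\to A\otimes L$. Take $D$ to be the sum of their divisors. The first map gives the inclusion of supports, and the second gives the non-vanishing.

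We now refine the count \eqref{e:flag}, which allows $2z+2z'$ parameters for $(Z,Z')$. Fix $D$, and let $k$ be the number of points of $Z'$ outside $D\cup\supp Z$. By (P5), the pair $(Z,Z')$ depends on at most $z+z'+k$ parameters. Next choose $K$ and $\phi|_K$. The class $\xi\in\Ext^1(B\otimes\II_{Z'},K)$ of $E$ is killed by $\phi|_K$, because $\phi|_K$ extends to a map $E\to K\otimes L$. The cokernel of
\[
\Ext^1(B\otimes\II_{Z'},K)\longrightarrow H^0\bigl(\mathcal Ext^1(B\otimes\II_{Z'},\OO_X)\otimes K\bigr)
\]
embeds in $H^2(B^{-1}\otimes K)$, so it has bounded dimension. At each of the $k$ points, $\phi|_K$ acts non-trivially on the stalk of the sheaf on the right. Thus $\xi$ satisfies at least $k-O(1)$ linear conditions.

Altogether we may subtract $z+z'$ from \eqref{e:flag}, and hence also $(1-\eps)(z+z')$. Since $z+z'=d+\frac12\sum\gamma_i^2+O(1)$, what remains is
\[
(3+\eps)d+\sum_i\bigl(\tfrac\eps2\gamma_i^2+\Lambda_i(\gamma_i)\bigr)+O(1)\le(3+\eps)d+O(1).\qedhere
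\]
\end{proof}

We turn to elementary endomorphisms. A \emph{marking} of a vector bundle $V\in\cT^{r,d}$ is a pair of maps
\[
A\xrightarrow{\ s\ }V\xrightarrow{\ t\ }B,
\]
each with finitely many zeros, where $A$ and $B$ are line bundles with $H^0(L\otimes M^{-1})\ne0$. For $r=2$ we also require $ts=0$, so that $A\otimes B\cong\det V$. A map $V\to V\otimes L$ of rank one factors as $V\to B\to A\otimes L\to V\otimes L$. Hence $V$ has an elementary endomorphism if and only if it has a marking.

Tameness of $V$ bounds $\deg A$ from above and $\deg B$ from below, and $\deg B\le\deg A+\deg L$. So both degrees are bounded, and $M$ lies in a bounded family by (P3). For a marking we put
\[
K=\ker t,\qquad Q=\coker s,\qquad \im t=B\otimes\II_{Z'},\qquad u=ts\in H^0(M),
\]
and let $z'$ be the length of $Z'$. The sheaves $K$ and $Q$ are tame, and $K$ is locally free. Additivity of $\chi$ gives
\begin{equation}\label{e:QK}
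-\chi(Q,K)=-\chi(V,V)+\chi(A,V)+\chi(V,B)-\chi(M)-(r-1)z'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:tame}(2)]
By part (1) we may assume that $\phi$ is elementary. Then $V=E\dd$ has a marking. Fix the classes of $A$ and $B$ and the length $\ell$ of $V/E$. The data $A$, $B$, $u$ depend on $O(1)$ parameters, and $Z'$ depends on $2z'$. By Lemma \ref{l:fact}, \eqref{e:QK} and \eqref{e:rr}, the bundles $V$ have
\[
\sdim\le(2r-2)(d-\ell)+(3-r)z'+\tfrac r2(A^2+B^2)+\Lambda(A,B)+O(1),
\]
with $\Lambda$ linear. If $r\ge3$, drop the term in $z'$. If $r=2$, the classes of $A$ and $B$ lie in finite sets, because those of $M$ and $A\otimes B$ do, and so $z'=d-\ell+O(1)$. By Lemma \ref{l:points}, choosing $E\subseteq V$ adds at most $r\ell+O(1)$. As $\lambda_r\ge r+1$, in both cases the sheaves $E$ have
\begin{equation}\label{e:elem}
\sdim\le\lambda_rd-\ell+\tfrac r2(A^2+B^2)+\Lambda(A,B)+O(1).
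\end{equation}
We conclude by (P3). This also completes the proofs of Theorems \ref{t:upper} and \ref{t:gap}.
\end{proof}

Call a subsheaf $G\subset E$ \emph{large} if it is saturated, $0<\rk G<\rk E$, and $\mu(G)\ge-b$. Here $b$ is a constant independent of $d$, which we may take as big as we like. Saturated sums, intersections and images of large subsheaves are again large for a bigger constant, provided that they are non-zero and proper. The following corollary holds for every $b$, so we shall not keep track of these constants.

\begin{corollary}\label{c:large}
The sheaves in $\cT^{r,d}$ with a large subsheaf have $\sdim\le(2r-1)d+O(1)$. If $r\ge3$, those with two distinct large subsheaves have $\sdim\le(2r-2+\eps)d+O(1)$.
\end{corollary}

\begin{proof}
The first statement is a case of Lemma \ref{l:flag}. Let $G_1\ne G_2$ be large. Unless they are generically complementary, the saturation of the filtration $G_1\cap G_2\subseteq G_1\subseteq G_1+G_2\subseteq E$ has at least three non-zero factors, and Lemma \ref{l:flag} applies again.

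If they are generically complementary, then $G_1\dd\oplus G_2\dd$ contains $E\dd(-D)$ for an effective $D$ of bounded degree. Projection to $G_1\dd$ gives a non-scalar semisimple map $E\dd\to E\dd(D)\subseteq E\dd(mH)$, with $m$ fixed. Apply Theorem \ref{t:ss} with $e=r-1$, and then the first part of Lemma \ref{l:points}, noting that $r+1\le2r-2$.
\end{proof}

\section{Main theorems}

We now compute $\dim W^d(L)$ exactly. We first reduce the upper bound to a count of marked bundles. We then make this count, and match it by families of stable sheaves. Markings with $u=0$ in ranks two and three need a separate argument, which comes last. Call a set \emph{negligible} if it has $\sdim\le(\lambda_r-\eps)d+O(1)$ for some $\eps>0$.

\begin{lemma}\label{l:top}
The strictly semistable points of $\MM^d$ form a set of dimension at most $(2r-4+4/r)d+O(1)$. Moreover, let $C_0$ be any constant and let $d$ be large. Outside a set of dimension less than $\lambda_rd-C_0$, every point of $W^d(L)$ is a stable sheaf $E$ with the following properties: $E\dd/E$ has bounded length, and $E\dd$ has a marking with $(A,B)$ in a bounded subset of $\cP$. Both bounds may depend on $C_0$.
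\end{lemma}

\begin{proof}
A strictly semistable point is represented by a sum $E_1\oplus E_2$ of semistable sheaves of slope $\mu_0$ and ranks $r_i>0$, with $-\chi(E_i)=r_id/r+O(1)$. By Riemann--Roch, as in \eqref{e:self}, and by (P3), we have $\ext^1(E_i,E_i)\le2r_i^2d/r+O(1)$. The first statement follows, since $r_1^2+r_2^2\le(r-1)^2+1$. Note that $2r-4+4/r<\lambda_r$.

By Theorem \ref{t:tame}(1), we are left with stable sheaves that have an elementary endomorphism. By \eqref{e:elem} and (P3), only finitely many values of $\ell$ and finitely many classes of $(A,B)$ can give dimension at least $\lambda_rd-C_0$. Slope semistability gives $A\cdot H\le\mu_0\le B\cdot H$. Finally, $\chi(A\cap E)\ge\chi(A)-\ell>\chi(E)/r$ for large $d$, so stability forces $A\cdot H<\mu_0$.
\end{proof}

From now on $(A,B)$ varies in a bounded subset of $\cP$. All constants, and all lower bounds on $d$, are uniform on this subset.

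\begin{lemma}\label{l:generic}
Let $r\ge4$ and let $L_0$ be a line bundle. Consider the sheaves $E\in\cT^{r,d}$ with a filtration $A\subset K\subset E$ whose factors are $A$, a torsion free sheaf $F$, and $B\otimes\II_{Z'}$. Outside a negligible set, the following hold:
\begin{enumerate}
\item $A$ is the only large subsheaf of $K$;
\item $F$ is the only large subsheaf of $Q=E/A$;
\item every map $F\to F\otimes L_0$ is scalar;
\item $A$ and $K$ are the only large subsheaves of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $K$ and $F$ have $c_2=d-z'+O(1)$, so $z'\le d+O(1)$. If (1) fails, the sheaves $K$ have $\sdim\le(2r-4+\eps)(d-z')+O(1)$ by Corollary \ref{c:large}. If (3) fails, the same bound follows from Theorem \ref{t:tame}(2), because $\lambda_{r-2}\le2r-5$ and $\ext^1(F,A)=d-z'+O(1)$. Choosing $Z'$ and the extension $E$ adds $2z'+(r-1)z'+(d-z')+O(1)$. Since $r+1\le2r-3$, the total is at most $(2r-3+\eps)d+O(1)$.

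If (2) fails, the sheaves $Q$ have $\sdim\le(2r-4+\eps)d+O(1)$, and $\ext^1(Q,A)=d+O(1)$. This is again negligible.

Finally, (4) follows from (1) and (2). Let $G\subset E$ be large and different from $A$ and $K$. By (2), $G$ does not contain $A$. By (1), $G\cap K=0$. Then the image of $G$ in $Q$ has rank one, contradicting (2).
\end{proof}

\begin{proposition}\label{p:count}
Let $r\ge3$. Fix $(A,B)$ and $u\in H^0(M)$, with $u\ne0$ if $r=3$. Put
\[
y=\eta(d)-1+\chi(A,E)+\chi(E,B)-\chi(M)=(2r-2)d+O(1),
\]
where $E$ has the Chern classes of $\MM^d$. For large $d$ the following hold.
\begin{enumerate}
\item The marked bundles $(V,s,t)$ with $V\in\cT^{r,d}$, $\det V\cong I$ and $ts=u$ have $\sdim\le y$.
\item There is a set, with $\sdim\ge y$, of factorizations $A\hookrightarrow E\twoheadrightarrow B$ of $u$ in which $E$ is a stable sheaf in $W^d(L)$ whose only large subsheaves are $A$ and $K=\ker(E\to B)$.
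\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $m$ such that $mH$ is effective and $L_0=\omega(mH)$ satisfies $H^0(L_0)\ne0$ and $H^1(L_0)=0$. The natural map $\iota\colon K\to Q$ has rank at least $r-2\ge1$ outside a finite set. So the cokernel $\mathcal C$ in
\[
0\longrightarrow\OO_X\xrightarrow{\ \iota\ }\mathcal Hom(K,Q)\longrightarrow\mathcal C\longrightarrow0
\]
is torsion free. We claim that, outside a negligible set,
\begin{equation}\label{e:good}
\Hom(K,Q\otimes L_0)=H^0(L_0)\cdot\iota .
\end{equation}

Let $\vartheta\colon K\to Q\otimes L_0$. Suppose first that $u=0$, and assume the conclusions of Lemma \ref{l:generic}. Since $\rk F\ge2$, the sheaf $Q$ has no large subsheaf of rank one, so $\vartheta(A)=0$. Then $\vartheta$ is not generically onto, so its image lies in $F\otimes L_0$. The induced map $F\to F\otimes L_0$ is scalar, which gives \eqref{e:good}.

Suppose next that $u\ne0$. Then generically $V=A\oplus K$, and $u\cdot\mathrm{id}-st\colon V\to V\otimes M$ induces a map $j=u\iota^{-1}\colon Q\to K\otimes M$. If $\vartheta$ is not a multiple of $\iota$, then $j\vartheta j$ defines a map $V\to V\otimes M^2\otimes L_0$ that is zero on $A$ and non-scalar on $K$. Add to it $ug\cdot st$, where $g\in H^0(L_0)$ is general. The eigenvalue on $A$ is now different from those on $K$, so the sum is neither scalar nor elementary. As $M^2$ embeds in $L^2$, such $V$ are negligible by Theorem \ref{t:tame}(1). This proves the claim.

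Assume \eqref{e:good}. Then $H^0(\mathcal C\otimes L_0)=0$, and hence $H^0(\mathcal C\otimes\omega)=0$. So the map $H^i(\omega)\to\Ext^i(K,Q\otimes\omega)$ is bijective for $i=0$ and injective for $i=1$. By Serre duality $\ext^2(Q,K)=p_g$, and the map
\[
\Ext^1(Q,K)\longrightarrow H^1(\OO_X),\qquad a\longmapsto\tr(a\iota),
\]
is onto. Under the identification of Lemma \ref{l:fact}, this map is the differential of $\det V$. For fixed $Z'$, the dimension is therefore at most $-\chi(Q,K)+p_g-q$. Since $-\chi(V,V)+p_g-q=\eta(d)-1$, formula \eqref{e:QK} gives
\begin{equation}\label{e:y}
-\chi(Q,K)+p_g-q=y-(r-1)z'.
\end{equation}
The choice of $Z'$ adds $2z'\le(r-1)z'$. This proves (1).

\smallskip
(2) We take $Z'$ to be empty. Formula \eqref{e:y} is numerical, so it also applies when the middle sheaf is not locally free.

Suppose that $u=0$, so that $r\ge4$. Let $F$ run over the sheaves in $\cT^{r-2,d'}$ with determinant $I\otimes A^{-1}\otimes B^{-1}$, where $d'=d+O(1)$ is chosen to make $c_2(E)=d$. These form an open substack of the stack of sheaves with this determinant. For a suitable slope interval it is non-empty, as it contains subsheaves of finite colength in a sum of line bundles. Take all extensions $K$ of $F$ by $A$, and all extensions $E$ of $B$ by $K$. By (P4) we get a set with
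\[
\sdim\ge-\chi(F,F)+p_g-q-\chi(F,A)-\chi(B,K)=-\chi(Q,K)+p_g-q=y.
\]
By Lemma \ref{l:generic}, after removing a negligible set, $A$ and $K$ are the only large subsheaves of $E$.

Suppose that $u\ne0$. Let $D$ be its divisor and put $R=B/uA=B|_D$. Consider pairs $(Q,f)$, where $Q$ is torsion free of rank $r-1$ and determinant $I\otimes A^{-1}$, $Q$ is locally free along $D$, and $f\colon Q\to R$ is onto. The fibre product $E=Q\times_RB$ gives a factorization of $u$ with $E/A=Q$ and $K=\ker f$, and the pair is recovered from this factorization. To get one such pair with $c_2(E)=d$, take a subsheaf of suitable finite colength in
\[
B\oplus\OO_X^{r-3}\oplus(I\otimes A^{-1}\otimes B^{-1})
\]
that equals this bundle along $D$, and let $f$ be the projection.

In a neighbourhood of this pair, $Q$ is tame and $\hom(Q,R)=O(1)$, by semicontinuity. Locally in families, $R\Gamma(D,Q^\vee\otimes B|_D)$ is computed by a two-term complex of vector bundles $P^0\to P^1$. The maps $f$ are cut out in $P^0$ by $\rk P^1$ equations. So by (P4) the neighbourhood has dimension at least
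\[
-\chi(Q,Q)+p_g-q+\chi(Q,R)=-\chi(Q,K)+p_g-q=y.
\]
By Corollary \ref{c:large}, the pairs in which $Q$ has a large subsheaf have $\sdim\le(2r-3)d+O(1)$. Remove them. Now let $G\ne A$ be a large subsheaf of $E$. Its image in $Q$ has full rank, so $\rk G=r-1$. If $G\ne K$, then $G\cap K$ has rank $r-2\ge1$ and embeds in $Q$, which is impossible. So again $A$ and $K$ are the only large subsheaves.

In both cases only $A$ or $K$ could destabilize $E$. But $A\cdot H<\mu_0$, while $B\cdot H\ge\mu_0$ and $\chi(B)>\chi(E)/r$ for large $d$. Hence $E$ is stable. It lies in $W^d(L)$ because $E\to B\to A\otimes L\to E\otimes L$ has rank one.
\end{proof}

Let $w(d)$ denote the right side of \eqref{e:main}. For $r=3$ we take the maximum only over pairs with $h^0(M)>0$, and put $w(d)=-\infty$ if there are none. By \eqref{e:rr} and (P3) the maximum is attained, and $w(d)=(2r-2)d+c'$ with $c'$ independent of $d$.

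In Proposition \ref{p:count}, let $u$ vary in $H^0(M)$ and $(A,B)$ in a stratum of $\cP$. This adds $h^0(M)+\nu(A,B)$ parameters. Forgetting the maps $s$ and $t$ removes at least two, since they can be rescaled. In part (2) it removes exactly two, since $E$ determines its subsheaves $A$ and $K$. As $h^0(M)-\chi(M)=h^1(M)-h^2(M)$, we obtain the following.

\begin{corollary}\label{c:count}
Let $r\ge3$ and let $d$ be large. Then $\dim W^d(L)\ge w(d)$. The bundles in $\cT^{r,d}$ of determinant $I$ that have a marking with $(A,B)$ in a bounded subset of $\cP$, and with $u\ne0$ if $r=3$, have $\sdim\le w(d)-1$.\qed
\end{corollary}

For markings with $u=0$ in ranks two and three we use Serre's construction.

\begin{lemma}\label{l:serre}
Let $r\le3$. Let $K$ be a vector bundle of rank $r-1$ and $B$ a line bundle, both in bounded families. Let $n$ be large and let $Z$ consist of $n$ general points. Then $\Ext^2(B\otimes\II_Z,K)=0$, a general extension $V$ of $B\otimes\II_Z$ by $K$ is locally free, and every large subsheaf of $V$ is contained in $K$. If $r=3$ and a saturated line subsheaf $G_0\subset K$ is given in advance, then $G_0\to V$ and $G_0\to K$ have the same zero scheme.
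\end{lemma}

\begin{proof}
For large $n$ and every $x\in Z$ we have $\Hom(K,B\otimes\omega\otimes\II_{Z\setminus x})=0$. By Serre duality this gives the vanishing of $\Ext^2$. It also shows that the map sending an extension class $\xi$ to its local class $\xi_x\in\Ext^2(\CC_x,K)\cong K(x)$ is onto. The sheaf $V$ is locally free at $x$ when $\xi_x\ne0$, and then $\xi_x$ spans the kernel of $K(x)\to V(x)$. This proves local freeness and the last statement.

Let $G\subset V$ be large and not contained in $K$. If $\rk G=1$, then $G$ is a line bundle with a non-zero map to $B\otimes\II_Z$. So $Z$ lies on a curve of bounded degree, which is impossible.

If $\rk G=2$, the map $g\colon K\to(V/G)\dd$ is non-zero, and $g(x)\xi_x=0$ for all $x\in Z$. Non-zero maps from $K$ to line bundles of bounded degree form a bounded family, by Grothendieck's lemma \cite[1.7.9]{HL} and (P3). Hence each of them vanishes at only $O(1)$ points of $Z$. The cokernel of $\xi\mapsto(\xi_x)_{x\in Z}$ embeds in $H^2(B^{-1}\otimes K)$. So each $g$ imposes $n-O(1)$ conditions on $\xi$, while $g$ depends on $O(1)$ parameters. For large $n$ and general $\xi$ there is therefore no such $G$.
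\end{proof}

Let $r=3$ and $\sigma=\pm1$. For a rank two vector bundle $K$, put $B_K=I^\sigma\otimes(\det K)^{-1}$. Call $K$ a \emph{seed of sign $\sigma$} if $\Hom(B_K,K\otimes L)\ne0$ and
\[
\mu_{\max}(K)<\mu_0\quad(\text{for }\sigma=1),\qquad
\mu_{\max}(K)\le-\mu_0\ \text{ and }\ \mu(K)<-\mu_0\quad(\text{for }\sigma=-1).
\]
The seeds with given sign and Chern classes form a bounded family $\cK$ \cite[3.3.7]{HL}. Put
\[
c(\cK)=\sdim\cK-4\bigl(c_2(K)+c_1(K)\cdot B_K\bigr)-\chi(B_K,K).
\]
We shall show that the constant of Theorem \ref{t:exact} is
\begin{equation}\label{e:three}
c=\max\Bigl(c',\ \sup_{\cK}c(\cK)\Bigr)\qquad(r=3).
\end{equation}
An extension of $B_K\otimes\II_Z$ by $K\in\cK$ has $c_2=d$ when $Z$ has length $n=d-c_2(K)-c_1(K)\cdot B_K$. By (P4), the stack of such extensions with $\Ext^2(B_K\otimes\II_Z,K)=0$ has dimension at most
\begin{equation}\label{e:seed}
\sdim\cK+(2n-1)-\chi(B_K\otimes\II_Z,K)=4d+c(\cK)-1,
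\end{equation}
with equality when $n$ is large.

\begin{proof}[Proof of Theorem \ref{t:exact}]
If $\cP$ is empty, the statement follows from Lemma \ref{l:top}, since $C_0$ is arbitrary. Assume that $\cP\ne\emptyset$, and let $c$ be the asserted constant. It suffices to prove two statements for large $d$:
\begin{enumerate}
\item[(a)] $\dim W^d(L)\ge\lambda_rd+c$;
\item[(b)] for any $C_0$, the bundles $V=E\dd$ given by Lemma \ref{l:top} with $c_2(V)=d-\ell$ have $\sdim\le\lambda_r(d-\ell)+c-1$.
\end{enumerate}
Indeed, choosing $E$ inside $V$ adds at most $(r+1)\ell\le\lambda_r\ell$ parameters. So (b), with $C_0=-c$, gives $\dim W^d(L)\le\lambda_rd+c$.

\smallskip
\emph{The case $r\ge4$.} Both statements are contained in Corollary \ref{c:count}.

\smallskip
\emph{The case $r=2$.} A marked bundle $V$ is an extension of $B\otimes\II_{Z'}$ by $A$, with $z'=c_2(V)+O(1)$. If $\Ext^2(B\otimes\II_{Z'},A)\ne0$, then $Z'$ lies on a curve of bounded degree. By (P5) these bundles have $\sdim\le2d+O(1)$, which is negligible. For fixed $A$, the other extensions form a stack of dimension
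\[
2z'-\chi(B\otimes\II_{Z'},A)=\eta(c_2(V))+\chi(A,V).
\]
Letting $A$ vary and forgetting $(s,t)$ gives (b), with $c$ as in \eqref{e:two}. By Lemma \ref{l:serre}, the general extension is a vector bundle whose only large subsheaf is $A$. It is therefore stable and determines $A$, which gives (a).

\smallskip
\emph{The case $r=3$, statement} (a). First, seeds exist. Take $(A,B)\in\cP$ and put $J=I\otimes A^{-1}\otimes B^{-1}$. If $J\cdot H<\mu_0$, then $A\oplus J$ is a seed of sign $1$. Otherwise $J^{-1}\oplus B^{-1}$ is a seed of sign $-1$.

Fix $\cK$, and let $V$ be an extension with $c_2(V)=d$ given by Lemma \ref{l:serre} for $K\in\cK$ and $B_K$. The map $V\to B_K\to K\otimes L\to V\otimes L$ has rank one. Also $V$ determines $K$, which is its only large subsheaf of rank two. If $\sigma=1$, then $V$ is slope stable.

If $\sigma=-1$, put $E=V^\vee$. This bundle is slope semistable with determinant $I$. A proper torsion free quotient of $E$ of slope $\mu_0$ corresponds to a subsheaf $G_0\subset K$ of slope $-\mu_0$. This can only be the maximal destabilizing line subsheaf of $K$. By Lemma \ref{l:serre} the quotient is $G_0^{-1}\otimes\II_Y$, where $Y$ is the zero scheme of $G_0\to K$. Its Euler characteristic is bounded independently of $d$, so $E$ is stable for large $d$.

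By \eqref{e:seed}, $\dim W^d(L)\ge4d+c(\cK)$ for all large $d$. Theorem \ref{t:upper} now shows that the integers $c(\cK)$ are bounded above, so their supremum is attained. Together with Corollary \ref{c:count}, this proves (a).

\smallskip
\emph{The case $r=3$, statement} (b). By Corollary \ref{c:count} we may assume that $u=0$. Then $A\subset K\subset V$ has factors $A$, $J\otimes\II_Z$ and $B\otimes\II_{Z'}$, with $z+z'=d+O(1)$. The bound \eqref{e:flag} is $4d+O(1)$, and it allows $2z+2z'$ parameters for $(Z,Z')$. So by (P5), outside a negligible set, the part of $Z$ supported on $\supp Z'$ has length less than $d/10$. Away from $Z'$, the scheme $Z$ is the zero scheme of $s$. Hence for large $d$ the zero scheme of $s$ or of $t$ has length at least $2d/5$.

Suppose that this holds for $t$, so that $z'\ge2d/5$. Then $\chi(t(E))\le\chi(B)-z'<\chi(E)/3$, and stability of $E$ forces $B\cdot H>\mu_0$. A line bundle $G\subset V$ of degree $\mu_0$ would map non-trivially to one of $A$, $J$, $B$. Its class would then lie in a finite set, and $G\cap E$ would destabilize $E$, because $\ell$ is bounded. It follows that $\mu_{\max}(K)<\mu_0$, so $K$ is a seed of sign $1$.

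If $\Ext^2(B\otimes\II_{Z'},K)\ne0$, then $A$ or $J\otimes\II_Z$ has a non-zero map to $B\otimes\omega\otimes\II_{Z'}$. So $Z'$ is supported on the union of $\supp Z$ and a curve of bounded degree. By (P5) this lowers \eqref{e:flag} by $z'-O(1)$, and such $V$ are negligible. The remaining $V$ have $\sdim\le4(d-\ell)+c-1$ by \eqref{e:seed}.

Suppose instead that the zero scheme of $s$ has length at least $2d/5$. Pass to $V^\vee$, with the marking $(t^\vee,s^\vee)$. Since $V^\vee$ is slope semistable and $A\cdot H<\mu_0$, the kernel of $s^\vee$ is a seed of sign $-1$. The previous paragraph applies to $V^\vee$ and gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}]
At a stable point $E$, the scheme $\MM^d$ has dimension at least $\eta(d)$, and its tangent space has dimension $\eta(d)+\dim\Hom(E,E\otimes\omega)^0$ \cite[\S4.5]{HL}. For large $d$, Theorem \ref{t:upper} gives $\dim W^d(\omega)<\eta(d)$. Hence the stable locus has pure dimension $\eta(d)$, and a stable point is singular exactly when it lies in $W^d(\omega)$. By Lemma \ref{l:top} and Theorem \ref{t:exact}, the strictly semistable points form a set of dimension less than $\dim W^d(\omega)=\lambda_rd+c$. The theorem follows.
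\end{proof}

\end{document}
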